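\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\co}{\overline{\operatorname{co}}\,}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tens}{X\hat{\otimes}_\varepsilon Y}

\begin{document}

\title{Concerning barycenters and the Szlenk index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of three theorems of Causey: the description of the countable ordinals which are Szlenk indices of Banach spaces, the absence of a universal member among the separable spaces of Szlenk index at most $\omega^\xi$, and the formula for the Szlenk index of an injective tensor product.

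All three are deduced from an estimate for $w^*$ closed convex hulls, which we prove in under a page by integrating a step function against representing measures. We use no weakly null trees, Ramsey theory, Bourgain index, or embedding theorems.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Szlenk \cite{Sz} attached to each Banach space $X$ with separable dual a countable ordinal $Sz(X)$, and used it to show that no such space contains copies of all the others. This ordinal is always a power of $\omega$. Once it is bounded, universal spaces reappear: the class $\mathcal{C}_\xi$ of separable spaces with $Sz(X)\leqslant \omega^\xi$ has a universal space in $\mathcal{C}_{\xi+1}$ \cite{C13}. One is led to ask which powers of $\omega$ occur, and whether the step from $\xi$ to $\xi+1$ is needed.

Causey answered both questions in \cite{C15}. For $1\leqslant \xi<\omega_1$, the ordinal $\omega^\xi$ is the Szlenk index of a Banach space, and then of a mixed Tsirelson space, unless $\xi=\omega^\zeta$ for a limit ordinal $\zeta$. No member of $\mathcal{C}_\xi$ is universal or surjectively universal for $\mathcal{C}_\xi$. He also showed that $Sz(\tens)=\max\{Sz(X),Sz(Y)\}$ for non-zero separable $X$ and $Y$. These are the principal results of \cite{C15}, and they are Theorems \ref{values}, \ref{universal} and \ref{tensor} below. The original proofs describe the index by weakly null trees, as in \cite{AJO}, and apply pruning and coloring lemmas to these trees. They also rely on computations of the Bourgain $\ell_1$ index \cite{JO,LT}, on separable determination \cite{La1}, and on Schlumprecht's embedding theorem \cite{S}.

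A second route was found in \cite{C17}. There the tensor formula and the list of possible indices are obtained, for non-separable spaces as well, from the theorem that $Sz(K)\leqslant \omega^\xi$ implies $Sz(\co K)\leqslant \omega^\xi$ for $w^*$ compact $K$. The reflexive examples of Causey and Lancien \cite{CL} rest on the same theorem. The difficulty then lies in the convex hull theorem, which is proved in \cite{C17} by combinatorial arguments on trees. Lancien, Proch\'azka and Raja \cite{LPR} had treated finite $\xi$ through a theory of slice derivations for measures of non-compactness. For the special case which computes $Sz(C(K))$ there are short arguments \cite{HL,C23}.

Our main contribution is a direct proof of the convex hull theorem for all $K$ and $\xi$. We cut $K$ into finitely many layers of smaller index, and give a probability measure on $K$ the average number of its layer. On a compact set of measures where this average is nearly constant, all the measures are nearly carried by one compact set of smaller index, and induction applies. The estimate is quantitative, so it can be fed into the implicit equation of a mixed Tsirelson norm. This computes the index of such a space without leaving its dual ball.

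Several ideas are borrowed. The reduction to a norming set comes from \cite{C17}. Layers of the same kind appear in \cite{HL,LPR} and in the Grasberg norm of \cite{C23}, and Alspach \cite{A} related a derivation on a compact set to a derivation on its probability measures. The use of the natural sum, the choice of the mixed Tsirelson spaces (which goes back to \cite{LT}), and the comparison of growth rates in the universality theorem follow \cite{C15}.

Section 2 contains the elementary properties of the index, and Section 3 the convex hull theorem. In Section 4 we deduce the three theorems. Beyond textbook functional analysis and ordinal arithmetic, we take for granted only the definition of the mixed Tsirelson norms and the existence of regular families of each countable index.

\section{Derivations and ranks}

\subsection{Definitions and remarks}

Scalars may be real or complex, and spaces need not be separable. In a dual space, topological terms refer to the $w^*$ topology unless the norm is mentioned, and $\co K$ is the closed convex hull of $K$. We do not count $0$ as a limit ordinal. Recall that the ordinals below $\omega^{\omega^a}$ are closed under multiplication. The natural (Hessenberg) sum $\alpha\oplus\beta$ is strictly increasing in each variable, and the ordinals below $\omega^\xi$ are closed under it.

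Let $K\subset X^*$ be compact and $\ee>0$. The Szlenk derivative $s_\ee(K)$ is the set of $f\in K$ such that $\operatorname{diam}(K\cap V)>\ee$ for every neighborhood $V$ of $f$. It is iterated transfinitely, with intersections at limit stages. The index $Sz(K)$ is the supremum over $\ee>0$ of the least $\alpha$ with $s_\ee^\alpha(K)=\varnothing$, and $Sz(X)=Sz(B_{X^*})$. If for some $\ee$ there is no such $\alpha$, we write $Sz(K)=\infty$. For separable $X$ the derivations stabilize at a countable stage, and $\infty$ is the value denoted $\omega_1$ in \cite{C15}.

It is more convenient to use radii than diameters. Let $d_\ee(K)$ be the closure of
\[
\{f\in K: \text{every neighborhood of $f$ contains some $g\in K$ with $\|g-f\|>\ee$}\}.
\]
Let $\sigma(K,\ee)$ be the least $\alpha$ with $d_\ee^\alpha(K)=\varnothing$, or $\infty$ if there is none, and put $\sigma(X,\ee)=\sigma(B_{X^*},\ee)$. Since $s_{2\ee}(K)\subset d_\ee(K)\subset s_\ee(K)$, we have
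\[
Sz(K)=\sup_{\ee>0}\sigma(K,\ee).
\]
The sets $d^\alpha_\ee(K)$ increase with $K$, decrease with $\ee$, and satisfy $d^\alpha_{c\ee}(f+cK)=f+c\,d^\alpha_\ee(K)$ for $c>0$. By compactness, $\sigma(K,\ee)$ is never a limit ordinal. The definition gives $d_\ee(K\cup L)=d_\ee(K)\cup d_\ee(L)$, and so by induction
\begin{equation}\label{union}
d^\alpha_\ee(K\cup L)=d^\alpha_\ee(K)\cup d^\alpha_\ee(L).
\end{equation}
Applying this to $K=(K\cap V)\cup(K\setminus\operatorname{int}V)$, we see that for a closed neighborhood $V$ of $f$,
\begin{equation}\label{local}
\sigma(K\cap V,\ee)\leqslant\alpha\quad\Longrightarrow\quad f\notin d^\alpha_\ee(K).
\end{equation}

The next facts are classical; see Lancien's survey \cite{La2}. We include the short proofs.

\begin{proposition}\label{classical}
Let $X$ be a Banach space with $Sz(X)<\infty$.
\begin{enumerate}[(i)]
\item $\sigma(X,\ee\delta)\leqslant\sigma(X,\delta)\,\sigma(X,\ee)$ for all $\ee,\delta>0$.
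\item $Sz(X)=\omega^\xi$ for some $\xi$, and $\xi=0$ if and only if $\dim X<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $B=B_{X^*}$.

(i) Let $\gamma=\sigma(X,\delta)$ and let $K$ be compact. Each $f\in K\setminus d_\ee(K)$ has a closed neighborhood $V$ with $K\cap V\subset f+\ee B$, so that $\sigma(K\cap V,\ee\delta)\leqslant\gamma$. By \eqref{local}, $d^\gamma_{\ee\delta}(K)\subset d_\ee(K)$. Iterating, $d_{\ee\delta}^{\gamma\alpha}(B)\subset d^\alpha_\ee(B)$ for every $\alpha$.

(ii) Let $f\in d^\alpha_\ee(B)$. As $B+g\subset 2B$ for all $g\in B$, we have $f+B\subset d_\ee^\alpha(2B)$, and hence $2f\in d_\ee^{\alpha\cdot2}(2B)$. Thus $\alpha<Sz(X)$ implies $\alpha\cdot 2<Sz(X)$, which makes $Sz(X)$ a power of $\omega$. If $\dim X<\infty$, every $d_\ee(B)$ is empty. Otherwise $0$ is in the closure of the unit sphere of $X^*$, so $0\in d_{1/2}(B)$.
\end{proof}

\subsection{The rank lemma}

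Let $M$ be a compact Hausdorff space and $\pi:M\to X^*$ a continuous map. We call an ordinal valued function $r$ on $M$ an \emph{$\ee$-rank for $\pi$} if every $m\in M$ has a neighborhood all of whose points $m'$ satisfy
\[
r(m')<r(m),\qquad\text{or}\qquad r(m')=r(m)\ \text{ and }\ \|\pi(m')-\pi(m)\|\leqslant\ee .
\]
For example, if $\sigma(K,\ee)<\infty$, then $r_K(f)=\max\{\alpha:f\in d^\alpha_\ee(K)\}$ is an $\ee$-rank for the inclusion of $K$ in $X^*$, with values below $\sigma(K,\ee)$. The following converse is a variant of the usual argument for images under Lipschitz maps \cite{B,C17}.

\begin{lemma}\label{rank}
If $\pi$ has an $\ee$-rank $r$ with values below $\gamma$, then $\sigma(\pi(M),\ee)\leqslant\gamma$.
\end{lemma}

\begin{proof}
The sets $M_\alpha=\{r\geqslant\alpha\}$ are closed. We show by induction that $d^\alpha_\ee(\pi(M))\subset\pi(M_\alpha)$. The limit step follows from compactness. For the successor step, suppose that $\pi(m_i)\to f$ for a net $(m_i)$ in $M_\alpha$ with $\|\pi(m_i)-f\|>\ee$. Passing to a subnet, $m_i\to m$ and $\pi(m)=f$. Then eventually $\alpha\leqslant r(m_i)<r(m)$, so $f\in\pi(M_{\alpha+1})$. Since this set is closed, it contains $d_\ee(\pi(M_\alpha))$.
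\end{proof}

For a compact Hausdorff space $\Omega$, we denote by $\Omega^\alpha$ its Cantor--Bendixson derivatives.

\begin{corollary}\label{tools}
\leavevmode
\begin{enumerate}[(i)]
\item If $K\subset X^*$ is compact, $C\subset X^*$ is norm compact, $\delta\geqslant0$ and $\ee'>\ee+2\delta$, then $\sigma(K+C+\delta B_{X^*},\ee')\leqslant\sigma(K,\ee)$.
\item If $X$ is isomorphic to a subspace of a quotient of $Z$, there is $c>0$ such that $\sigma(X,\ee)\leqslant\sigma(Z,c\ee)$ for all $\ee>0$.
\item Suppose that $\Omega^{\beta+1}=\varnothing$, that $M\subset\Omega\times X^*$ is compact, and that each section $M_F=\{f:(F,f)\in M\}$ satisfies $\sigma(M_F,\ee)\leqslant\gamma$. Then $\sigma(\bigcup_{F\in\Omega}M_F,\ee)\leqslant\gamma(\beta+1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each part we may assume that the right hand side is an ordinal, and we apply Lemma \ref{rank}.

(i) The norm and $w^*$ topologies agree on $C$. Hence $(f,g,h)\mapsto r_K(f)$ is an $\ee'$-rank for the sum map on $K\times C\times\delta B_{X^*}$.

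(ii) Let $Y$ be the quotient, and let $S:X\to Y$ satisfy $\|x\|\leqslant\|Sx\|\leqslant c^{-1}\|x\|$. Then $B_{X^*}\subset S^*B_{Y^*}$, and $B_{Y^*}$ is identified with a compact subset of $B_{Z^*}$. A $c\ee$-rank for the inclusion of $B_{Z^*}$ restricts to an $\ee$-rank for $S^*$ on $B_{Y^*}$.

(iii) Let $\rho(F)=\max\{\alpha:F\in\Omega^\alpha\}$. Every $F'\neq F$ close enough to $F$ has $\rho(F')<\rho(F)$. Since $r_{M_F}<\gamma$, it follows that $(F,f)\mapsto\gamma\rho(F)+r_{M_F}(f)$ is an $\ee$-rank for the projection of $M$ to $X^*$.
\end{proof}

\section{Convex hulls}

The next theorem is a quantitative form of the upper estimate in \cite[Theorem 1.1]{C17}.

\begin{theorem}\label{hull}
Let $K\subset X^*$ be compact, let $\xi$ be an ordinal, and let $\ee'>2\ee>0$. If $\sigma(K,\ee)\leqslant\omega^\xi$, then $\sigma(\co K,\ee')\leqslant\omega^\xi$.
\end{theorem}

\begin{proof}
We use induction on $\xi$, for all $K,\ee,\ee'$ at once. By scaling, assume $\varnothing\neq K\subset B=B_{X^*}$. If $\xi=0$, compactness gives a finite set $A$ with $K\subset A+\ee B$. Then $\co K\subset\{0\}+\co A+\ee B$, and Corollary \ref{tools}(i) gives $\sigma(\co K,\ee')\leqslant1$.

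Let $\xi>0$. As $\sigma(K,\ee)$ is not a limit ordinal, it is at most $\gamma n$ for some $n\in\nn$ and some $\gamma=\omega^\zeta$ with $\zeta<\xi$. Put
\[
K_j=d_\ee^{\gamma j}(K)\quad(0\leqslant j\leqslant n),\qquad \varphi=\sum_{j=1}^n 1_{K_j}.
\]
Thus $K_n=\varnothing$ and $\varphi=j$ on $K_j\setminus K_{j+1}$. Let $P$ be the compact space of Radon probability measures on $K$, and let $b:P\to\co K$ be the barycenter map, a continuous surjection. By regularity,
\[
\Phi(\mu):=\int\varphi\,d\mu=\inf\Bigl\{\int u\,d\mu: u:K\to\mathbb{R}\text{ continuous},\ u\geqslant\varphi\Bigr\}.
\]
So $\Phi$ is upper semicontinuous, and the sets $L_t=b(\{\Phi\geqslant t\})$ are compact. Note that $L_0=\co K$ and $L_n=\varnothing$. Fix $0<\delta<1/2$ with $2\ee+9\delta<\ee'$. It suffices to prove that
\begin{equation}\label{step}
d_{\ee'}^\gamma(L_t)\subset L_{t+\delta}\qquad(t\geqslant0),
\end{equation}
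for then $\sigma(\co K,\ee')\leqslant\gamma\lceil n/\delta\rceil<\omega^\xi$.

Let $f\in L_t\setminus L_{t+\delta}$, and let $V$ be a closed neighborhood of $f$ which misses $L_{t+\delta}$. The set $M=b^{-1}(V)\cap\{\Phi\geqslant t\}$ is compact, $b(M)=L_t\cap V$, and $\Phi<t+\delta$ on $M$. Hence $M$ is covered by finitely many open sets $\{\mu:\int u_i\,d\mu<t+\delta\}$, with $u_i\geqslant\varphi$ continuous. Define compact sets
\[
C_{ij}=K_j\cap\{u_i\leqslant j+1/2\}\quad(0\leqslant j<n),\qquad C=\bigcup_{i,j}C_{ij}.
\]

The set $C$ has small index. Indeed, $C_{ij}$ lies in $K_j$ and misses $K_{j+1}=d^\gamma_\ee(K_j)$, on which $u_i\geqslant j+1$. So $d^\gamma_\ee(C_{ij})=\varnothing$, and $\sigma(C,\ee)\leqslant\gamma$ by \eqref{union}. The inductive hypothesis gives $\sigma(\co C,2\ee+\delta)\leqslant\gamma$.

The set $C$ also nearly carries every $\mu\in M$. Indeed, $\int(u_i-\varphi)\,d\mu<\delta$ for some $i$, while $u_i-\varphi$ is non-negative and exceeds $1/2$ off $C$. So $\mu(K\setminus C)<2\delta$, and $\mu$ is within $4\delta$, in total variation, of its normalized restriction to $C$. Taking barycenters,
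\[
L_t\cap V\subset\co C+4\delta B .
\]
Corollary \ref{tools}(i) now gives $\sigma(L_t\cap V,\ee')\leqslant\gamma$, and $f\notin d^\gamma_{\ee'}(L_t)$ by \eqref{local}. This proves \eqref{step}.
\end{proof}

\section{Spaces of bounded Szlenk index}

\subsection{Mixed Tsirelson spaces}

We regard families of finite subsets of $\nn$ as subspaces of $\{0,1\}^\nn$. A non-empty family $\G$ is \emph{regular} if it is compact, hereditary (closed under taking subsets), and spreading (closed under moving elements to the right). Let $\iota(\G)$ be the largest $\alpha$ with $\G^\alpha\neq\varnothing$. In a compact hereditary family, $F$ is non-isolated exactly when $F\cup\{q\}$ belongs to the family for arbitrarily large $q$. It follows that every $\G^\alpha$ is hereditary, and that $\varnothing\in\G^{\iota(\G)}$.

For each $\alpha<\omega_1$ there is a regular family with $\iota(\G)=\alpha$, for instance the fine Schreier family of order $\alpha$ \cite{OSZ}. If $k\leqslant\alpha$ is finite, we may adjoin $\mathcal{A}_k=\{F:|F|\leqslant k\}$ without changing the index.

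Let $(\G_n)_{n\geqslant0}$ be regular families with $\mathcal{A}_1\subset\G_0$, and let $1>\theta_n\searrow0$. The \emph{mixed Tsirelson space} $T=T(\G_0,(\theta_n,\G_n))$ is the completion of $c_{00}$ under a norm for which the unit vector basis $(e_i)$ is normalized and $1$-unconditional, and which satisfies
\begin{equation}\label{norm}
\|x\|=\max\Bigl\{\sup_{F\in\G_0}\sum_{i\in F}|x_i|,\ \sup_{n\geqslant1}\,\sup\ \theta_n\sum_{i=1}^k\|P_{E_i}x\|\Bigr\};
\end{equation}
see \cite{LT}. Here $P_E$ is the coordinate projection, and the inner supremum is over finite sets $E_1<\dots<E_k$ with $\{\min E_1,\dots,\min E_k\}\in\G_n$.

Write $B=B_{T^*}$ and view functionals as sequences, so that the topology of $B$ is that of coordinatewise convergence. For $F=\{m_1<\dots<m_k\}$, with $m_{k+1}=\infty$, let
\[
B[F]=\{f_1+\dots+f_k: f_i\in B,\ \supp f_i\subset[m_i,m_{i+1})\},\qquad B[\varnothing]=\{0\}.
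\]
Put
\[
K_0=\{f:\|f\|_\infty\leqslant1,\ \supp f\in\G_0\},\qquad K_n=\bigcup_{F\in\G_n}\theta_nB[F]\quad(n\geqslant1).
\]
Equation \eqref{norm} says that the balanced set $K=\bigcup_{n\geqslant0}K_n$ lies in $B$ and norms $T$. By the Hahn--Banach theorem, $B=\co K$.

\begin{proposition}\label{tsirelson}
Let $T=T(\G_0,(\theta_n,\G_n))$.
\begin{enumerate}[(i)]
\item $\sigma(T,\theta_n^k/2)>\iota(\G_0)\,\iota(\G_n)^k$ for all $n,k\geqslant1$.
\item Suppose that $\theta_1\leqslant1/8$, $\xi\geqslant1$ and $\sup_{n\geqslant0}\iota(\G_n)<\omega^\xi$. Suppose also that $\alpha(\iota(\G_n)+1)<\omega^\xi$ whenever $\alpha<\omega^\xi$ and $n\geqslant1$. Then $Sz(T)\leqslant\omega^\xi$.
\item If $\theta_1=1/8$, $\mathcal{A}_{16}\subset\G_1$ and $Sz(T)<\infty$, then $T$ is reflexive and $Sz(T^*)=\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $B_p=\{f\in B:\supp f\subset[p,\infty)\}$. Call a pair $(\gamma,\ee)$ \emph{good} if $0\in d^\gamma_\ee(B_p)$ for every $p$. The map $F\mapsto1_{F+p}$ is a continuous injection of $\G_0$ into $B_p$, and its values are at mutual distance at least $1$. It therefore sends $\G_0^\alpha$ into $d^\alpha_{1/2}(B_p)$, and $(\iota(\G_0),1/2)$ is good. It remains to show that if $(\gamma,\ee)$ is good, then so is $(\gamma\,\iota(\G_n),\theta\ee)$, where $\theta=\theta_n$. This is the case $F=\varnothing$, $\alpha=\iota(\G_n)$ of the statement
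\[
\theta B[F]\subset d_{\theta\ee}^{\gamma\alpha}(B_p)\qquad\text{for all }F\in\G_n^\alpha\text{ with }F\subset[p,\infty),
\]
which we prove by induction on $\alpha$. The initial and limit steps are clear. Let $F\in\G_n^{\alpha+1}$ with $F\subset[p,\infty)$, and let $f\in B[F]$. Since derived sets are closed, we may assume that $f$ is finitely supported. Choose $q\geqslant p$ beyond $F$ and $\supp f$ with $F\cup\{q\}\in\G_n^\alpha$. Then $f+B_q\subset B[F\cup\{q\}]$, so $\theta f+\theta B_q\subset d_{\theta\ee}^{\gamma\alpha}(B_p)$. As $(\gamma,\ee)$ is good,
\[
\theta f\in d^\gamma_{\theta\ee}(\theta f+\theta B_q)\subset d_{\theta\ee}^{\gamma\alpha+\gamma}(B_p).
\]

(ii) Since $\sigma(T,2)=1$, it suffices to show that $\sigma(T,2\ee)<\omega^\xi$ implies $\sigma(T,\ee)<\omega^\xi$.

For $n\geqslant1$, the set $\{(F,f):F\in\G_n,\ f\in\theta_nB[F]\}$ is closed in $\G_n\times B$. Indeed, let $(F_j,f_j)\to(F,f)$ with $(F_j,f_j)$ in this set. Then $F$ is eventually an initial segment of $F_j$, and $\min(F_j\setminus F)\to\infty$, where $\min\varnothing=\infty$. So $f$ vanishes before $\min F$, and its restriction to the $i$th interval of $F$ is the limit of the restrictions of $f_j$ to the $i$th interval of $F_j$, which lie in $\theta_nB$. Likewise, $\{(F,f):\supp f\subset F\in\G_0,\ \|f\|_\infty\leqslant1\}$ is closed in $\G_0\times B$. In particular, every $K_n$ is compact.

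The sections of the second set are norm compact. Each section $\theta_nB[F]$ of the first lies in the sum of $\theta_nB$ and a norm compact set, because only the last interval of $F$ is infinite. Parts (i) and (iii) of Corollary \ref{tools} therefore give
\[
\sigma(K_0,\ee/3)\leqslant\iota(\G_0)+1,\qquad
\sigma(K_n,\ee/3)\leqslant\sigma\Bigl(T,\frac{\ee}{4\theta_n}\Bigr)\bigl(\iota(\G_n)+1\bigr).
\]
As $\ee/(4\theta_n)\geqslant2\ee$, each of these bounds is less than $\omega^\xi$. For all but finitely many $n$ we have $\ee/(4\theta_n)\geqslant2$, and then the bound is $\iota(\G_n)+1$. So the supremum $\alpha$ of all the bounds is less than $\omega^\xi$.

For $n\geqslant 1$, members of $K_n$ have coordinates of modulus at most $\theta_n$. Hence each non-zero functional has a closed neighborhood which meets only finitely many $K_n$. Thus $K$ is compact, and $d^\alpha_{\ee/3}(K)\subset\{0\}$ by \eqref{union} and \eqref{local}. So $\sigma(K,\ee/3)\leqslant\alpha+1<\omega^\xi$, and Theorem \ref{hull} gives $\sigma(T,\ee)\leqslant\omega^\xi$. The inequality is strict, as $\omega^\xi$ is a limit ordinal.

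(iii) Fix $t>0$. By \eqref{norm}, a sum of $16$ successive blocks of norm greater than $t$ has norm greater than $2t$, so a sum of $16^k$ such blocks has norm greater than $2^kt$. For $x\in B_T$, let $c(x)$ be the largest number of successive finite intervals $I$ with $\|P_Ix\|>t$. Then $c$ is bounded on $B_T$ by some integer $N$. Since $t$ is arbitrary, the basis is boundedly complete. Moreover $Sz(\ell_1)=\infty$, since $d_1$ fixes $\{-1,1\}^\nn\subset\ell_1^*$, so $T$ does not contain $\ell_1$ by Corollary \ref{tools}(ii). By James's theorem on unconditional bases \cite{J}, $T$ is reflexive.

Given $x\in B_T$, choose intervals witnessing $c(x)$, and $q$ beyond them with $\|P_{(q,\infty)}x\|<t$. Every $y\in B_T$ close enough to $x$ in the first $q$ coordinates satisfies $\|P_{[1,q]}(y-x)\|<t$, and $c(y)\geqslant c(x)$ by means of the same intervals. If $c(y)=c(x)$, then $\|P_{(q,\infty)}y\|\leqslant t$, so $\|y-x\|\leqslant3t$. Thus $N-c$ is a $3t$-rank on $B_T=B_{T^{**}}$, and $\sigma(T^*,3t)$ is finite. By Proposition \ref{classical}(ii), $Sz(T^*)=\omega$.
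\end{proof}

Part (iii) serves only to make our examples reflexive. The following construction will be used for both the existence theorem and the universality theorem.

\begin{proposition}\label{examples}
Suppose that $1\leqslant\xi<\omega_1$ is not of the form $\omega^\zeta$ with $\zeta$ a limit ordinal, and let $Z$ be a Banach space with $Sz(Z)\leqslant\omega^\xi$. Then there is a reflexive mixed Tsirelson space $T$, with $Sz(T)=\omega^\xi$ and $Sz(T^*)=\omega$, which is not isomorphic to a subspace of a quotient of $Z$.
\end{proposition}

\begin{proof}
By the Cantor normal form, $\xi=\tau+\omega^a$, where $\tau=0$ or $\tau\geqslant\omega^a$. Put $\lambda=\omega^\tau$ and $\eta=\omega^{\omega^a}$, so that $\omega^\xi=\lambda\eta=\sup_{\beta<\eta}\lambda\beta$. The ordinals below $\eta$ are closed under multiplication, so $\alpha(\beta+1)<\omega^\xi$ whenever $\alpha<\omega^\xi$ and $\beta<\eta$. Also $\sigma(Z,\ee)<\omega^\xi$ for every $\ee$, since $\sigma(Z,\ee)$ is not a limit ordinal.

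We take $\theta_n=8^{-n}$, a regular family $\G_0\supset\mathcal{A}_1$ of index $\lambda$, and regular families $\G_n\supset\mathcal{A}_{16}$ of indices $\beta_n\in[16,\eta)$, chosen as follows.

Case 1: $\tau>0$. Choose $\beta_n$ with $\sup_n\beta_n=\eta$ and $\lambda\beta_n\geqslant\sigma(Z,16^{-n})$. Note that $\eta\leqslant\lambda<\omega^\xi$. By Proposition \ref{tsirelson}(i), $\sigma(T,8^{-n}/2)>\lambda\beta_n$.

Case 2: $\tau=0$. Now $\lambda=1$ and $\eta=\omega^\xi$, and by hypothesis $a=0$ or $a=a'+1$. Taking $\beta=16$ or $\beta=\omega^{\omega^{a'}}$ respectively, we have $\beta<\eta=\sup_k\beta^k$. Increase $\beta$ below $\eta$ so that $\beta\geqslant\sigma(Z,1/16)$, and let $\beta_n=\beta$ for all $n$. By Propositions \ref{tsirelson}(i) and \ref{classical}(i), $\sigma(T,8^{-k}/2)>\beta^k\geqslant\sigma(Z,16^{-k})$ for all $k\geqslant 1$.

In both cases these lower estimates give $Sz(T)\geqslant\omega^\xi$, and parts (ii) and (iii) of Proposition \ref{tsirelson} apply. So $Sz(T)=\omega^\xi$, $T$ is reflexive, and $Sz(T^*)=\omega$. In both cases we also have $\sigma(T,8^{-n}/2)>\sigma(Z,16^{-n})$ for all $n$. For any $c>0$, eventually $c\,8^{-n}/2\geqslant16^{-n}$. By Corollary \ref{tools}(ii), $T$ is not isomorphic to a subspace of a quotient of $Z$.
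\end{proof}

\begin{theorem}\label{values}
For $1\leqslant\xi<\omega_1$, the following are equivalent.
\begin{enumerate}[(i)]
\item Some Banach space has Szlenk index $\omega^\xi$.
\item Some mixed Tsirelson space has Szlenk index $\omega^\xi$.
\item $\xi$ is not of the form $\omega^\zeta$ with $\zeta$ a limit ordinal.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{examples}, with $Z$ one dimensional, shows that (iii) implies (ii), and (ii) trivially implies (i). Suppose that $Sz(X)\leqslant\omega^{\omega^\zeta}$ with $\zeta$ a limit ordinal. As $\sigma(X,1/2)$ is not a limit ordinal, it is less than $\omega^{\omega^a}$ for some $a<\zeta$. By Proposition \ref{classical}(i), so is every $\sigma(X,2^{-n})$. Hence $Sz(X)\leqslant\omega^{\omega^a}<\omega^{\omega^\zeta}$, and (i) implies (iii).
\end{proof}

\subsection{Universal spaces}

A space $Z$ is \emph{universal} for a class if each member of the class is isomorphic to a subspace of $Z$, and \emph{surjectively universal} if each is isomorphic to a quotient of $Z$. As in \cite{C15}, let $\mathcal{CR}_\xi\subset\mathcal{C}_\xi$ be the class of separable reflexive spaces $X$ with $Sz(X),Sz(X^*)\leqslant\omega^\xi$.

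\begin{theorem}\label{universal}
Let $\xi<\omega_1$ and $Sz(Z)\leqslant\omega^\xi$. Then some member of $\mathcal{CR}_\xi$ is not isomorphic to a subspace of a quotient of $Z$. In particular, no member of $\mathcal{C}_\xi$ is universal or surjectively universal for $\mathcal{C}_\xi$, or even for $\mathcal{CR}_\xi$.
\end{theorem}

\begin{proof}
If $\xi=0$, then $Z$ is finite dimensional, and any space of larger finite dimension will do. If $\xi\geqslant1$ satisfies condition (iii) of Theorem \ref{values}, apply Proposition \ref{examples}. Otherwise Theorem \ref{values} and Proposition \ref{classical}(ii) give $Sz(Z)=\omega^{\xi'}$ with $\xi'<\xi$, and we apply Proposition \ref{examples} with the successor ordinal $\xi'+1\leqslant\xi$ in place of $\xi$.
\end{proof}

\subsection{Injective tensor products}

The space $\tens$ is the completion of $X\otimes Y$ under the norm
\[
\|u\|=\sup\{|(f\otimes g)(u)|:f\in B_{X^*},\ g\in B_{Y^*}\}.
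\]

\begin{theorem}\label{tensor}
For all non-zero Banach spaces $X$ and $Y$,
\[
Sz(\tens)=\max\{Sz(X),Sz(Y)\}.
\]
\end{theorem}

\begin{proof}
Both spaces embed in $\tens$, so the left side is at least the right by Corollary \ref{tools}(ii). For the converse we may assume, by Proposition \ref{classical}(ii), that the right side is $\omega^\xi$.

Let $M=B_{X^*}\times B_{Y^*}$ and $\pi(f,g)=f\otimes g$. This map into $(\tens)^*$ is continuous, since it is bounded and its evaluations at elementary tensors are continuous. It satisfies $\|\pi(f,g)-\pi(f',g')\|\leqslant\|f-f'\|+\|g-g'\|$. Its image is balanced and norming, so $\co\pi(M)$ is the whole dual ball.

Fix $\ee>0$, and let $r_1,r_2$ be $\ee$-ranks for the inclusions of $B_{X^*}$ and $B_{Y^*}$, with values below $\omega^\xi$. As the natural sum is strictly increasing in each variable, $r_1(f)\oplus r_2(g)$ is a $2\ee$-rank for $\pi$, again with values below $\omega^\xi$. Lemma \ref{rank} gives $\sigma(\pi(M),2\ee)\leqslant\omega^\xi$, and Theorem \ref{hull} gives $\sigma(\tens,5\ee)\leqslant\omega^\xi$.
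\end{proof}

\begin{remark}
The same rank, used for the map $(f,g)\mapsto f+g$, shows that $\sigma(K+L,2\ee)\leqslant\sigma(K,\ee)\oplus\sigma(L,\ee)$ for compact $K,L\subset X^*$ with $Sz(K),Sz(L)<\infty$. This is the counterpart of the estimate for Minkowski sums which is derived in \cite{C15} from a coloring lemma.
\end{remark}

\end{document}
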